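\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question*}{Question}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\completion}[2]{\overline{#1}{}^{#2}}

\title[A short solution of the trace problem]{A short solution of the trace
problem for $\mathcal{Z}$-stable C$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

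\begin{document}

\begin{abstract}
Evington proved that a $\Z$-stable C$^*$-algebra with compact non-empty trace
space acquires no new traces on passing to its uniform tracial completion. We
give a short proof, which comes down to solving the equation $x^*x=a$ by
successive approximation. The argument also applies to every factorial
tracially complete C$^*$-algebra with complemented partitions of unity, with
no assumption on its type.
\end{abstract}

\maketitle

\section{Introduction}

By a trace on a C$^*$-algebra $A$ we mean a tracial state, and $T(A)$ denotes
the set of traces with the weak$^*$ topology. Each trace $\tau$ gives a finite
von Neumann algebra $\pi_\tau(A)''$, in which projections can be compared by
the methods of Murray and von Neumann. To work with all of these algebras at
once, Ozawa introduced the \emph{uniform tracial completion}
$\completion{A}{T(A)}$, formed by adjoining to $A$ the limits of bounded
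sequences that are Cauchy for
$\|a\|_{2,T(A)}=\sup_{\tau\in T(A)}\tau(a^*a)^{1/2}$ (\cite{Oz13}). It has
become a standard tool in the structure theory of nuclear C$^*$-algebras
(\cite{CETWW,TC}).

Traces on $A$ extend to the completion by continuity. The following question
is from \cite[Question~1.1]{TC}.

\begin{question*}[Trace Problem]
Do these extensions account for all traces on $\completion{A}{T(A)}$?
\end{question*}

Evington showed that they do when $A$ absorbs the Jiang--Su algebra $\Z$
(\cite{Ev25}). The purpose of this paper is to give a short proof of his
theorem.

\begin{introtheorem}\label{thm:main}
If $A\cong A\otimes\Z$ is a C$^*$-algebra whose trace space is compact and
non-empty, then each trace on $\completion{A}{T(A)}$ is the
$\|\cdot\|_{2,T(A)}$-continuous extension of a member of $T(A)$.
\end{introtheorem}

As in \cite{Ev25}, the algebra need not be unital, separable, simple or
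nuclear. The general form of Evington's theorem concerns tracially complete
C$^*$-algebras of type II$_1$ with complemented partitions of unity (CPoU). We
prove this too, without the type II$_1$ hypothesis. All we use of CPoU is an
immediate consequence of its definition, which we call the \emph{gluing
property} (Definition~\ref{def:gluing}).

\begin{introtheorem}\label{thm:TC}
Suppose that a factorial tracially complete C$^*$-algebra $(\M,X)$ has CPoU,
or just the gluing property. Then every trace on $\M$ belongs to $X$.
\end{introtheorem}

We also recover the application in \cite{Ev25} to the algebra
$C_\sigma(K,\RR)$ of bounded $\|\cdot\|_2$-continuous functions from a compact
Hausdorff space $K$ to the hyperfinite II$_1$ factor.

\begin{introcorollary}\label{cor:bundle}
The traces on $C_\sigma(K,\RR)$ are exactly the maps
$f\mapsto\int_K\tr(f(s))\,d\mu(s)$, where $\mu$ is a Radon probability measure
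on $K$.
\end{introcorollary}

We know of two earlier proofs of Theorem~\ref{thm:main}. The original one
builds projections in hereditary subalgebras, deduces strict comparison, and
concludes using results of Ng--Robert (\cite{NgR16}) and Choquet theory. The
second, due to Evington and Tikuisis (\cite{ET26}), first shows that $\M$ has
real rank zero and then applies Kadison duality to
$K_0(\M)\cong\mathrm{Aff}(X)$. Both depend on two further theorems from
\cite{TC}: the classification of projections by traces in the presence of
CPoU, and the fact that $\Z$-stability implies CPoU. Farah and Vaccaro have
adapted the first proof to trivial W$^*$-bundles with arbitrary II$_1$ factor
fibre over spaces of dimension at most one (\cite{FV25}), a case that we do
not address.

None of these results is used here. Our tools are the comparison theorem for
von Neumann algebras, Kaplansky's density theorem and the Hahn--Banach theorem.
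From them we obtain the following factorisation, in which
$d_\tau(a)=\lim_{m\to\infty}\tau(a^{1/m})$ and traces are extended to matrices
with the usual normalisation.

\begin{introtheorem}\label{thm:factor}
Let $(\M,X)$ be a factorial tracially complete C$^*$-algebra with the gluing
property. Let $a\in M_n(\M)$ be a positive contraction and $p\in M_n(\M)$ a
projection such that $d_\tau(a)\leq\tau(p)$ for all $\tau\in X$. Then some
$x\in M_n(\M)$ satisfies $x^*x=a$ and $xx^*\leq p$.
\end{introtheorem}

The conclusion is exact, so it gives $\sigma(a)\leq\sigma(p)$ for \emph{every}
trace $\sigma$, continuous or not. We only need scalar projections $p$, on
which all traces agree, and Theorem~\ref{thm:TC} follows in a few lines. In
particular, no projections have to be constructed in $\M$. We do not reprove
strict comparison or real rank zero, which are of interest in their own right.

To prove Theorem~\ref{thm:factor}, we look for $x$ among the elements
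$pva^{1/2}$ with $\|v\|\leq1$. For these the defect $a-x^*x$ is positive. In
each von Neumann algebra $M_n(\pi_\tau(\M)'')$, polar decomposition gives an
exact solution whose squared $2$-norm distance from $x$ is at most the trace
of the defect. Gluing these solutions divides our bound on the defect by four,
and repeating the step produces a Cauchy sequence. For Theorem~\ref{thm:main},
the gluing property is checked directly by separating two convex subsets of
$\R^k$.

The method of gluing repeatedly to obtain a Cauchy sequence comes from
\cite[Section~7]{TC}, where the case of Theorem~\ref{thm:factor} in which $a$
is a projection is proved under CPoU. It also drives \cite{Ev25} and
\cite{ET26}. The closest precedent for our argument is the proof of stable
rank one in \cite{ET26}, which glues polar decompositions after cutting down
their positive parts. Here no cut-down is needed, because we ask only that
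$pva^{1/2}$ converge, and not $v$ itself.

\section{Preliminaries}

This section fixes notation, introduces the gluing property, and proves the
one fact about von Neumann algebras on which the construction rests.

\subsection{Tracially complete \texorpdfstring{C$^*$}{C*}-algebras}
\label{subsec:TC}

Let $\M$ be a unital C$^*$-algebra and let $X\subseteq T(\M)$ be non-empty,
compact and convex. Write $\|b\|_{2,\tau}=\tau(b^*b)^{1/2}$ and
$\|b\|_{2,X}=\sup_{\tau\in X}\|b\|_{2,\tau}$. The adjoint is isometric for
$\|\cdot\|_{2,X}$, and $\|bc\|_{2,X}\leq\|b\|\|c\|_{2,X}$, so multiplication
is $\|\cdot\|_{2,X}$-continuous on bounded sets. Boundedness always refers to
the operator norm.

Following \cite{TC}, the pair $(\M,X)$ is \emph{tracially complete} if
$\|\cdot\|_{2,X}$ is a norm in which the unit ball of $\M$ is complete. It is
\emph{factorial} if $X$ is a face of $T(\M)$. Equivalently, $X$ contains each
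trace that is dominated by a multiple of a member of $X$.

For $\tau\in T(\M)$, we also write $\tau$ for the trace $\tau\otimes\tr_n$ on
$M_n(\M)$, where $\tr_n(1)=1$, and for the induced faithful normal trace on
$M_n(\pi_\tau(\M)'')$. Convergence in $M_n(\M)$ with respect to
$\|\cdot\|_{2,X}$ is entrywise. Thus, when $(\M,X)$ is tracially complete,
bounded $\|\cdot\|_{2,X}$-Cauchy sequences in $M_n(\M)$ converge.

If $A$ is a C$^*$-algebra with $T(A)$ compact and non-empty, then
$\M=\completion{A}{T(A)}$ is the algebra of bounded
$\|\cdot\|_{2,T(A)}$-Cauchy sequences in $A$ modulo the null sequences. Let
$X$ consist of the continuous extensions of the traces on $A$. Then $\M$ is
unital, $(\M,X)$ is tracially complete, and the image of the unit ball of $A$
is $\|\cdot\|_{2,X}$-dense in the unit ball of $\M$
(\cite[Proposition~3.23]{TC}). The pair is factorial: a trace dominated by a
multiple of a member of $X$ is $\|\cdot\|_{2,X}$-continuous, so by density it
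restricts to a state on $A$ and is the continuous extension of that state.

\subsection{Partitions of unity}

Fix a free ultrafilter $\omega$ on $\N$. The ultrapower $\M^\omega$ is the
quotient of $\ell^\infty(\M)$ by the sequences $(b_l)$ with
$\lim_{l\to\omega}\|b_l\|_{2,X}=0$. It contains $\M$ as the constant
sequences. A sequence $(\tau_l)$ in $X$ defines a \emph{limit trace}
$(b_l)\mapsto\lim_{l\to\omega}\tau_l(b_l)$ on $\M^\omega$, whose restriction
to $\M$ lies in $X$ by compactness.

\begin{definition}\label{def:gluing}
A tracially complete C$^*$-algebra $(\M,X)$ has the \emph{gluing property} if,
given a finite set $S\subseteq\M$, elements $b_1,\dots,b_k\in\M_+$ and
$\delta>\sup_{\tau\in X}\min_i\tau(b_i)$, there are pairwise orthogonal
projections $q_1,\dots,q_k\in\M^\omega\cap S'$ with sum $1$ such that
\begin{equation}\label{eq:gluing}
  \sum_{i=1}^k\tau(b_iq_i)\leq\delta
  \quad\text{for every limit trace }\tau.
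\end{equation}
\end{definition}

The definition of CPoU (\cite[Definition~6.1]{TC}) is the same, except that
$S$ may be any $\|\cdot\|_{2,X}$-separable set and \eqref{eq:gluing} is
replaced by the requirement that $\tau(b_iq_i)\leq\delta\tau(q_i)$ for each
$i$. Summing over $i$ shows that CPoU implies the gluing property.

Unlike CPoU, the summed inequality can be obtained from central sequences in
one step. Separation arguments like the one below are common in this area;
compare \cite{Oz13} and \cite[Section~6]{TC}.

\begin{lemma}\label{lem:convex}
Let $(\M,X)$ be tracially complete. If $\M^\omega\cap\M'$ contains a unital
copy of a {\rm II}$_1$ factor $Q$, then $(\M,X)$ has the gluing property.
\end{lemma}

\begin{proof}
Take $b_1,\dots,b_k$ and $\delta$ as in Definition~\ref{def:gluing}. The
compact convex set $\{(\tau(b_1),\dots,\tau(b_k)):\tau\in X\}$ misses
$[\delta,\infty)^k$. So there is a linear functional on $\R^k$, with
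coefficients $t_1,\dots,t_k$, whose maximum on the first set is less than its
infimum on the second. The $t_i$ must be non-negative and not all zero.
Normalising, we have $\sum_it_i=1$ and $\sum_it_i\tau(b_i)<\delta$ for all
$\tau\in X$.

Choose pairwise orthogonal projections $q_i\in Q$ with $\tr_Q(q_i)=t_i$. For a
limit trace $\tau$, the map $y\mapsto\tau(b_iy)$ is a positive tracial
functional on $Q$, so it equals $\tau(b_i)\tr_Q$. Hence
$\sum_i\tau(b_iq_i)=\sum_it_i\tau(b_i)<\delta$.
\end{proof}

\subsection{Finite von Neumann algebras}

The next lemma corrects a contraction to a partial isometry. Its estimate is
an elementary relative of the Powers--St{\o}rmer inequality. We write
$|y|^2=y^*y$.

\begin{lemma}\label{lem:polar}
Let $N$ be a von Neumann algebra with a faithful normal trace $\tau$. Let
$e,p\in N$ be projections with $\tau(ze)\leq\tau(zp)$ for all central
projections $z$. For each contraction $y\in pNe$ there is $w\in pNe$ with
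\begin{equation}
  w^*w=e\qquad\text{and}\qquad|w-y|^2\leq e-y^*y.
\end{equation}
\end{lemma}

\begin{proof}
Let $y=w_0|y|$ be the polar decomposition, and consider the projections
$e'=e-w_0^*w_0$ and $p'=p-w_0w_0^*$. The comparison theorem
(\cite[III.1.1.10]{Bl06}) gives a central projection $z$ with
$zp'\precsim ze'$ and $(1-z)e'\precsim(1-z)p'$. Since
$\tau(zw_0^*w_0)=\tau(zw_0w_0^*)$, we have $\tau(ze')\leq\tau(zp')$, and
faithfulness forces $zp'\sim ze'$. So there is $w_1\in N$ with $w_1^*w_1=e'$
and $w_1w_1^*\leq p'$.

Put $w=w_0+w_1\in pNe$. Then $w^*w=e$ and $y=w|y|$. As $0\leq|y|\leq e$, we
get $|w-y|^2=(e-|y|)^2\leq e-|y|^2$.
\end{proof}

\section{The main construction}

We begin with the usual passage from the algebras $\pi_\tau(\M)''$ to $\M$
(see \cite[Section~7]{TC}), and include the proof to show that the gluing
property is enough. When working in $M_n(\pi_\tau(\M)'')$, we use the same
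letter for an element of $M_n(\M)$ and for its image.

\begin{lemma}\label{lem:glue}
Let $(\M,X)$ be tracially complete with the gluing property, and let
$\delta>0$. Let $F(v)$ be a non-commutative polynomial in $v$ and $v^*$, with
coefficients in $M_n(\M)$, that is positive at every contraction in $M_n(\M)$.
Suppose that for each $\tau\in X$ there is a contraction
$w\in M_n(\pi_\tau(\M)'')$ with $\tau(F(w))<\delta$. Then there is a
contraction $v\in M_n(\M)$ with $\tau(F(v))<\delta$ for all $\tau\in X$.
\end{lemma}

\begin{proof}
The map $w\mapsto\tau(F(w))$ is $\|\cdot\|_{2,\tau}$-continuous on the unit
ball. By Kaplansky's density theorem, and since contractions lift along
surjective $^*$-homomorphisms, each $w$ in the hypothesis can be taken from
the unit ball of $M_n(\M)$. Compactness of $X$ then yields contractions
$v_1,\dots,v_k\in M_n(\M)$ and a number $\delta'$ with
\begin{equation}
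  \sup_{\tau\in X}\min_i\tau(F(v_i))<\delta'<\delta.
\end{equation}
Let $b_i\in\M_+$ be the average of the diagonal entries of $F(v_i)$, and let
$S$ consist of the entries of the $v_i$ and of the coefficients of $F$. Apply
the gluing property with $\delta'$ to get $q_1,\dots,q_k$, and set
$u=\sum_i(q_i\otimes1_n)v_i\in M_n(\M^\omega)$. The $q_i$ are orthogonal, sum
to $1$ and commute with $S$. Therefore $u$ is a contraction and
$F(u)=\sum_i(q_i\otimes1_n)F(v_i)$. For every limit trace $\tau$, this gives
\begin{equation}\label{eq:glued}
  \tau(F(u))=\sum_{i=1}^k\tau(b_iq_i)\leq\delta'.
\end{equation}
Lift $u$ to a sequence of contractions $u_l\in M_n(\M)$. One of them is the
required $v$. Otherwise there would be $\tau_l\in X$ with
$\tau_l(F(u_l))\geq\delta$ for all $l$, and the corresponding limit trace
would violate \eqref{eq:glued}.
\end{proof}

We can now solve the equation $x^*x=a$.

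\begin{proof}[Proof of Theorem~\ref{thm:factor}]
For $\tau\in X$, let $N_\tau=M_n(\pi_\tau(\M)'')$ and let $e_\tau\in N_\tau$
be the support projection of $a$. A non-zero central projection $z\in N_\tau$
defines a trace $\rho(b)=\tau(z(b\otimes1_n))/\tau(z)$ on $\M$. It is
dominated by a multiple of $\tau$, so $\rho\in X$ by factoriality. Using
normality of $\tau$, we find that
\begin{equation}\label{eq:central}
  \tau(ze_\tau)=\tau(z)d_\rho(a)\leq\tau(z)\rho(p)=\tau(zp).
\end{equation}
Thus Lemma~\ref{lem:polar} applies to $e_\tau$ and $p$ in $N_\tau$.

Put $h=a^{1/2}$ and $\delta_j=2\cdot4^{-j}$. For a contraction
$v_j\in M_n(\M)$, write
\begin{equation}
  x_j=pv_jh,\qquad r_j=a-x_j^*x_j=h(1-v_j^*pv_j)h.
\end{equation}
Note that $\|x_j\|\leq1$ and $0\leq r_j\leq1$. We shall choose contractions
$v_0,v_1,\dots$ so that, for all $j\geq0$ and $\tau\in X$,
\begin{equation}\label{eq:induction}
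  \tau(r_j)<\delta_j\qquad\text{and}\qquad
  \|x_{j+1}-x_j\|_{2,\tau}^2<\delta_j.
\end{equation}
Start with $v_0=0$. Suppose that $v_j$ has been chosen and satisfies the first
inequality, and consider
\begin{equation}
  F(v)=|pvh-x_j|^2+4h(1-v^*pv)h.
\end{equation}
Both summands are positive when $v$ is a contraction.

Given $\tau\in X$, apply Lemma~\ref{lem:polar} to $y=pv_je_\tau$ to obtain
$w\in pN_\tau e_\tau$. Since $e_\tau h=h$, we have $x_j=yh$ in $N_\tau$. Since
$w^*pw=e_\tau$, the second summand of $F(w)$ vanishes. Therefore
\begin{equation}
  F(w)=h|w-y|^2h\leq h(e_\tau-y^*y)h=r_j
\end{equation}
in $N_\tau$, and so $\tau(F(w))<\delta_j$. Lemma~\ref{lem:glue} now provides a
contraction $v_{j+1}\in M_n(\M)$ such that
\begin{equation}
  \|x_{j+1}-x_j\|_{2,\tau}^2+4\tau(r_{j+1})=\tau(F(v_{j+1}))<\delta_j
\end{equation}
for all $\tau\in X$. This gives the second inequality of \eqref{eq:induction}
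for $j$ and the first for $j+1$, completing the induction.

As $\sum_j\delta_j^{1/2}<\infty$, the bounded sequence $(x_j)$ converges in
$\|\cdot\|_{2,X}$ to some $x\in M_n(\M)$, and $px=x$. From $r_j^2\leq r_j$ we
get $\|r_j\|_{2,X}^2\leq\delta_j\to0$, so $x^*x=a$. In particular
$\|x\|\leq1$, and hence $xx^*=pxx^*p\leq p$.
\end{proof}

\section{The main theorems}

To pass from ranks to traces, we cut a positive contraction into $n$
horizontal slices. This is a discrete form of the familiar identity
$\tau(c)=\int_0^1d_\tau((c-s)_+)\,ds$.

\begin{proof}[Proof of Theorem~\ref{thm:TC}]
Let $\sigma\in T(\M)$. By the Hahn--Banach theorem, $\sigma$ lies in the
compact convex set $X$ provided that
\begin{equation}\label{eq:goal}
  \sigma(c)\leq\max_{\tau\in X}\tau(c)
\end{equation}
for every self-adjoint $c\in\M$. After adding a scalar and rescaling, we may
assume that $0\leq c\leq1$. Let $t\in[0,1]$ be the right-hand side of
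\eqref{eq:goal}, and fix $n\in\N$.

For $j=1,\dots,n$ and $s\in[0,1]$, put $f_j(s)=\min\{1,(ns-j)_+\}$. Then
$\sum_jf_j(s)=(ns-1)_+$, and at most $ns$ of the numbers $f_j(s)$ are
non-zero. Consequently, the positive contraction
$a=\mathrm{diag}(f_1(c),\dots,f_n(c))\in M_n(\M)$ satisfies
\begin{equation}
  \sigma(a)\geq\sigma(c)-\tfrac1n\qquad\text{and}\qquad
  d_\tau(a)\leq\tau(c)\leq t\quad(\tau\in X).
\end{equation}
Let $p\in M_n(\C1_\M)$ be a projection of rank $\lceil nt\rceil$. Every trace
takes the value $\lceil nt\rceil/n\in[t,t+\frac1n]$ at $p$. So
Theorem~\ref{thm:factor} gives $x$ with $x^*x=a$ and $xx^*\leq p$, and
\begin{equation}
  \sigma(c)-\tfrac1n\leq\sigma(x^*x)=\sigma(xx^*)\leq\sigma(p)\leq t+\tfrac1n.
\end{equation}
Letting $n\to\infty$ proves \eqref{eq:goal}.
\end{proof}

For the remaining two results, it suffices to find a II$_1$ factor in
$\M^\omega\cap\M'$. The constructions are standard (compare
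\cite[Section~5]{TC}). We use that $\Z$ is a simple, unital,
infinite-dimensional C$^*$-algebra with a unique trace $\tau_\Z$, and that
$\Z\cong\Z^{\otimes\infty}$ (\cite{JS99}).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\M=\completion{A}{T(A)}$ and let $X$ be as in Section~\ref{subsec:TC}, so
that $(\M,X)$ is a factorial tracially complete C$^*$-algebra. Multipliers of
$A$ act termwise on bounded Cauchy sequences. This extends the canonical map
$A\to\M$ to a unital $^*$-homomorphism of multiplier algebras
$M(A)\to M(\M)=\M$. Write $A=B\otimes\Z^{\otimes\infty}$, and let
$\phi_l\colon\Z\to M(A)\to\M$ be the unital $^*$-homomorphism coming from the
$l$-th copy of $\Z$.

Let $Q$ be the quotient of $\ell^\infty(\Z)$ by the sequences with
$\lim_{l\to\omega}\|y_l\|_{2,\tau_\Z}=0$. By Kaplansky's density theorem, $Q$
is the tracial ultrapower of the II$_1$ factor $\pi_{\tau_\Z}(\Z)''$, so it is
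a II$_1$ factor. Uniqueness of the trace on $\Z$ gives
$\|\phi_l(y)\|_{2,X}=\|y\|_{2,\tau_\Z}$. Hence $(y_l)\mapsto(\phi_l(y_l))$
induces a unital embedding $Q\to\M^\omega$.

The range of this embedding commutes with the image of
$B\otimes\Z^{\otimes m}$ for every $m$. These images have
$\|\cdot\|_{2,X}$-dense union in $\M$, and
$\|[y,b]\|_{2,X}\leq2\|y\|\|b\|_{2,X}$ for $y,b\in\M$. So the range commutes
with all of $\M$. By Lemma~\ref{lem:convex}, $(\M,X)$ has the gluing property,
and Theorem~\ref{thm:TC} gives $T(\M)=X$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bundle}]
Let $\M=C_\sigma(K,\RR)$ and let $X$ be the set of traces given by Radon
probability measures. This pair is a factorial tracially complete
C$^*$-algebra (\cite[Propositions~3.6 and~3.14]{TC}), and
$\|f\|_{2,X}=\max_{s\in K}\|f(s)\|_2$. Identify $\RR$ with the infinite tensor
product of copies of itself, and let $\phi_l\colon\RR\to\M$ send $y$ to the
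constant function whose value is $y$ in the $l$-th copy. For $f\in\M$, the
$\|\cdot\|_2$-distance from $f(s)$ to the product of the first $l-1$ copies
decreases to $0$, and does so uniformly in $s$ by Dini's theorem. Hence
$\|[\phi_l(y),f]\|_{2,X}\to0$, and $y\mapsto(\phi_l(y))$ embeds $\RR$ unitally
in $\M^\omega\cap\M'$. Now apply Lemma~\ref{lem:convex} and
Theorem~\ref{thm:TC}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Bl06}
B.~Blackadar, \emph{Operator algebras}, Encyclopaedia Math. Sci. 122,
Springer, Berlin, 2006.

\bibitem{TC}
J.~R. Carri\'on, J.~Castillejos, S.~Evington, J.~Gabe, C.~Schafhauser,
A.~Tikuisis and S.~White, \emph{Tracially complete C$^*$-algebras},
arXiv:2310.20594. (Numbering as cited in \cite{Ev25}.)

\bibitem{CETWW}
J.~Castillejos, S.~Evington, A.~Tikuisis, S.~White and W.~Winter,
\emph{Nuclear dimension of simple C$^*$-algebras}, Invent. Math. 224 (2021),
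245--290.

\bibitem{Ev25}
S.~Evington, \emph{Traces on the uniform tracial completion of
$\mathcal{Z}$-stable C$^*$-algebras}, J. Lond. Math. Soc. (2025);
arXiv:2407.00727.

\bibitem{ET26}
S.~Evington and A.~Tikuisis, \emph{The real and stable rank of tracially
complete C$^*$-algebras}, arXiv:2604.24206.

\bibitem{FV25}
I.~Farah and A.~Vaccaro, \emph{Continuous selection of unitaries in II$_1$
factors}, arXiv:2501.01272.

\bibitem{JS99}
X.~Jiang and H.~Su, \emph{On a simple unital projectionless C$^*$-algebra},
Amer. J. Math. 121 (1999), 359--413.

\bibitem{NgR16}
P.~W. Ng and L.~Robert, \emph{Sums of commutators in pure C$^*$-algebras},
M\"unster J. Math. 9 (2016), 121--154.

\bibitem{Oz13}
N.~Ozawa, \emph{Dixmier approximation and symmetric amenability for
C$^*$-algebras}, J. Math. Sci. Univ. Tokyo 20 (2013), 349--374.

\end{thebibliography}

\end{document}
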